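# Stature and separability in cubical complexes of groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a group acting cocompactly on a hyperbolic CAT(0) cube complex, with hyperbolic virtually special vertex stabilizers and quasiconvex edge stabilizers. When the action has finite stature, we prove that every tame subgroup is separable, as is its product with finitely many quasiconvex subgroups of vertex stabilizers. Huang and Wise proved this for one quasiconvex subgroup of a vertex stabilizer when the complex is a tree. Examples show that a second tame factor cannot be allowed, and that finite stature cannot be weakened to finite commensurable depth.

## 1. Introduction

### 1.1. Stature, tameness and the main result

Actions on cube complexes are combinatorial and *without inversions*: the stabilizer $G_\sigma$ of a cube $\sigma$ fixes it pointwise. Complexes need not be locally finite, and *cocompact* means that there are finitely many orbits of cubes. A subset of a group is *separable* if it is closed in the profinite topology.

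**Definition 1.1 (Stature).** Let $G$ act on a CAT(0) cube complex $X$. A *transection* is the pointwise stabilizer of a nonempty finite set of vertices. The action has *finite stature* if, for every vertex $v$, the infinite transections contained in $G_v$ form finitely many $G_v$-conjugacy classes.

This is the condition of Huang and Wise [HW19] for the family of vertex stabilizers, except that only finite intersections are counted.

**Definition 1.2 (Tame).** A subgroup $H\le G$ is *tame* if it acts cocompactly on a nonempty convex subcomplex $W\subset X$, and $H\cap G_v$ is quasiconvex in $G_v$ for each vertex $v$ of $W$. We call $W$ a *core* of $H$.

**Example 1.3.** In the setting of Theorem 1.4, hyperplane stabilizers and quasiconvex subgroups of vertex stabilizers are tame. If $X$ is a tree, then so is every finitely generated subgroup that meets the vertex stabilizers quasiconvexly.

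Our main result, proved in Section 4, is the following.

**Theorem 1.4.** *Let $G$ act cocompactly on a Gromov hyperbolic CAT(0) cube complex $X$. Assume that:*

1. *the vertex stabilizers are hyperbolic and virtually compact special;*
2. *the stabilizer of an edge is quasiconvex in the stabilizers of its endpoints;*
3. *the action has finite stature.*

*Let $H$ be tame, and let $Q_1,\dots,Q_m$ be quasiconvex subgroups of the stabilizers of arbitrary vertices. Then*
$$Q_1\cdots Q_p\,H\,Q_{p+1}\cdots Q_m$$
*is separable in $G$ for $0\le p\le m$. In particular, every tame subgroup is separable, and $G$ is residually finite. Moreover, $G_0\backslash X$ is a special cube complex for some finite index subgroup $G_0\le G$.*

The main theorem of [HW19] is the case where $X$ is a tree, $H=1$ and $m=1$. Under its hypotheses we obtain a stronger conclusion.

**Corollary 1.5.** *Let $G$ be a finite graph of hyperbolic virtually compact special groups, with quasiconvex edge groups and finite stature. Then every finitely generated subgroup that meets all conjugates of vertex groups quasiconvexly is separable. So is every finite product of quasiconvex subgroups of conjugates of vertex groups.*

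### 1.2. Sharpness

One would like to allow several tame factors. One would also like to replace finite stature by *finite commensurable depth*, meaning a bound on the length of chains of transections. Both strengthenings fail, already for trees.

**Theorem 1.6.** *There are finite graphs of finitely generated free groups $G_1$ and $G_2$ such that:*

1. *$G_1$ has finite stature and contains two tame subgroups whose product is not separable;*
2. *$G_2$ has finite commensurable depth and only three conjugacy classes of transections, but is not residually finite.*

Hyperbolicity of $X$ cannot be omitted either, since there are infinite simple groups acting freely and cocompactly on products of trees [BM]. The non-residually finite hyperbolic group of the recent preprint [OA] shows that specialness cannot be omitted, and that $X$ cannot be an arbitrary hyperbolic graph.

We do not claim that finite stature is necessary in general. It is necessary when the edge stabilizers are virtually cyclic (Corollary 5.1).

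### 1.3. Intuitive explanation of the proof

As in [HW19], we kill deep finite index subgroups of the minimal infinite transections, and repeat until all stabilizers are finite. For a tree, the last quotient is automatically virtually free. In higher dimensions, we must keep the quotient complex CAT(0) and hyperbolic so that Agol's theorem applies. We must also keep the core of $H$ convex.

Nonpositive curvature and convexity are conditions on links, and follow from one lifting lemma inside the vertex stabilizers. Hyperbolicity and the separation of products are global matters. No hyperbolicity of $G$ is available, so Dehn filling theory does not apply to $G$ itself. Instead, for each minimal infinite transection $L$, we combine the gate map onto its fixed complex with the projections onto $L$ inside vertex stabilizers. This gives a Greendlinger lemma for $G$.

### 1.4. Connection to earlier work

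When $G$ is hyperbolic and the cell stabilizers are quasiconvex in $G$ and virtually special, Groves and Manning [GM23] proved that $G$ is virtually special. Their theorem extends those of Agol [Ag] and Wise [Wi21]. Virtual specialness of certain non-hyperbolic graphs of groups is proved in [HW24] and [Li]. Separability of products goes back to Ribes and Zalesskii [RZ], and is known for suitable subgroups of hyperbolic, relatively hyperbolic and virtually special groups [Min, MM, Sh]. The groups in Theorem 1.4 need not be virtually special: they include all extensions of one finitely generated free group by another, and some of these are not linear [FP].

Several ideas below come from earlier work.

- The induction on transections is from [HW19], and is related to the induction on height in [AGM].
- Lemma 3.1 is a form of [AGM, Lem. 4.1].
- Groves and Manning [GM23] obtain CAT(0) quotients by controlling short loops in links through products of full subgroups. Lemma 3.3 develops this idea, and its non-full factor is treated in the spirit of the wide fillings of [GM21].
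- Proving hyperbolicity of a quotient by rotating lifts of polygons until they close follows [DHS].
- The group $G_1$ is a version of Miller's construction [Mil].

## 2. Preliminaries

### 2.1. Background on cube complexes

Distances in a CAT(0) cube complex $X$ are measured in its 1-skeleton. We use the following standard facts; see [BH, Wi21].

- **(C1)** The fixed set of a group acting without inversions is a convex subcomplex.
- **(C2)** A combinatorial map from a connected cube complex to $X$ that embeds each vertex link as a full subcomplex is an embedding with convex image.
- **(C3)** Let $F$ be a convex subcomplex. Each vertex $x$ has a unique nearest vertex in $F$, its *gate*. The hyperplanes separating $x$ from its gate are those separating $x$ from $F$. The hyperplanes separating the gates of $x$ and $y$ are those that separate $x$ from $y$ and cross $F$. Two edges at a vertex span a square if their hyperplanes cross.
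- **(C4)** A *flip* replaces two consecutive sides of a square by the other two. Every non-geodesic edge path can be changed by flips into a path with a backtrack.
- **(C5)** If, for some $n$, the $n\times n$ grid does not embed isometrically in $X$, then $X$ is hyperbolic [Ge, Thm 3.1].

We will *code* paths as follows. Let a group $J$ act cocompactly on a graph. Choose representatives of the vertex orbits. In each orbit of oriented edges, choose an edge running from a representative $a$ to $ta'$, where $a'$ is a representative and $t\in J$. Every path of length $s$ then has successive edges
$$gh_0\epsilon_1,\quad gh_0t_1h_1\epsilon_2,\quad\dots,\quad gh_0t_1\cdots t_{s-1}h_{s-1}\epsilon_s. \tag{P}$$
Here $\epsilon_i$ is a chosen edge from $a_{i-1}$ to $t_ia_i$, and $h_i\in J_{a_i}$. The path runs from $ga_0$ to $gh_0t_1\cdots h_{s-1}t_sa_s$.

### 2.2. Quasiconvex subgroups and special quotients

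In a hyperbolic group, the quasiconvex subgroups are the finitely generated undistorted ones. Let $A$ and $B$ be quasiconvex. Then $A\cap B$ is quasiconvex, and acts coboundedly on the intersection of any two bounded neighborhoods of $A$ and $B$. Only finitely many double cosets $AgB$ have $A\cap gBg^{-1}$ infinite. If $A$ is infinite, it has finite index in its normalizer and is not conjugate to a proper subgroup of itself. See [GMRS, KS, Hr].

**Theorem 2.1.** *Let $V$ be hyperbolic.*

1. [Ag] *If $V$ acts properly and cocompactly on a CAT(0) cube complex, then a finite index subgroup acts freely with special quotient.*
2. [HaW, Min] *If $V$ is virtually compact special, then every finite product of quasiconvex subgroups is separable.*
3. [Wi21, Thm 12.2] *Let $V$ be virtually compact special, and let $\{P_i\}$ be a finite almost malnormal family of quasiconvex subgroups. There are finite index subgroups $\ddot P_i\le P_i$ such that $V/\langle\!\langle N_1,N_2,\dots\rangle\!\rangle$ is hyperbolic and virtually compact special whenever each $N_i\le\ddot P_i$ is a finite index normal subgroup of $P_i$.*

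### 2.3. Projections and fillings

Here and in Section 3, $V$ is hyperbolic and virtually compact special. Let $\mathcal L$ be a union of finitely many conjugacy classes of infinite quasiconvex subgroups, such that distinct members of $\mathcal L$ have finite intersection. Let $L_i$ represent these classes, and let $P_i$ be the normalizer of $L_i$. The family $\{P_i\}$ is quasiconvex and almost malnormal, so $V$ is hyperbolic relative to it [Bo, Thm 7.11].

Let $d$ be the word metric for a finite generating set that contains generators of each $P_i$. For $L=gL_ig^{-1}$ put $Y_L=gP_i$. Let $\hat d$ be the metric obtained from the Cayley graph by adding an edge between any two points of the same $Y_L$.

Choose a point $\pi_L(x)\in Y_L$ nearest to $x$, so that $\pi_{gLg^{-1}}(gx)=g\pi_L(x)$. This is possible because $V$ acts freely on itself. Put $d_L(x,y)=d(\pi_Lx,\pi_Ly)$, an $L$-invariant pseudometric. The next lemma is standard; see [Si, §§1.1, 2.1] and [Hr, Lem. 8.8].

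**Lemma 2.2.** *There is a constant $\theta$ with the following properties.*

1. *$d_L(x,y)\le d(x,y)+\theta$.*
2. *Suppose $d_L(x,y)>\theta$. Then every $d$-geodesic from $x$ to $y$ passes within $\theta$ of $\pi_Lx$ and $\pi_Ly$, and every $\hat d$-geodesic from $x$ to $y$ has an edge with both ends in $Y_L$. Furthermore,*
$$d(x,y)\ge d(x,Y_L)+d_L(x,y)+d(Y_L,y)-\theta.$$
3. *The vertices of a $\hat d$-geodesic lie within $d$-distance $\theta$ of any $d$-geodesic with the same ends.*

**Lemma 2.3.** *Let $Q\le V$ be quasiconvex and $z\in V$. There is $c$ such that the following holds whenever $x,y\in Qz$ and $d_L(x,y)>c$. The points $\pi_Lx,\pi_Ly$ lie within $c$ of $Qz$, the group $Q\cap L$ is infinite, and $d(\pi_Lx,b\pi_Ly)\le c$ for some $b\in Q\cap L$.*

*Proof.* By Lemma 2.2(2), both projections lie in a fixed neighborhood $U$ of $Qz$. The sets $Y_L$ meeting $U$ form finitely many $Q$-orbits, and $Q\cap L$ acts coboundedly on $U\cap Y_L$. In particular, these intersections have uniformly bounded diameter when $Q\cap L$ is finite. ∎

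For an integer $M$, let $N_L$ be the intersection of all subgroups of $L$ of index at most $M$. It is characteristic and of finite index. Put
$$K=\langle N_L:L\in\mathcal L\rangle,\qquad \bar V=V/K.$$
Bars denote images in $\bar V$. By Theorem 2.1(3), $\bar V$ is hyperbolic and virtually compact special for large $M$. Each $L$ is residually finite, and $K$ eventually lies in any given finite index subgroup of $V$. Therefore:

- **(D1)** Given $R$, for large $M$ we have $d_L(x,nx)>R$ for all $x$, $L$ and $1\ne n\in N_L$.
- **(D2)** Given a separable set $\Pi$ and $u\notin\Pi$, for large $M$ we have $u\notin\Pi K$.

## 3. Lifting relations through a filling

### 3.1. A Greendlinger lemma

We need the constant in the next lemma to be independent of $M$, so we recall the argument of [AGM, Lem. 4.1].

**Lemma 3.1.** *There is $C_0$ such that the following holds for large $M$. If $x\neq y$ and $y\in Kx$, then there are $L\in\mathcal L$ and $1\ne n\in N_L$ with*
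$$d_L(x,ny)\le C_0\qquad\text{and}\qquad d(x,ny)<d(x,y).$$

*Proof.* Let $\mathcal C$ be the cusped space, obtained from the Cayley graph by attaching a combinatorial horoball to each $Y_L$. We use the following facts from [GM08, §3], [Os] and [AGM, Prop. 2.3].

For large $M$, we have $K\cap P_i=N_{L_i}$, and $K\backslash\mathcal C$ is the cusped space of $\bar V$ up to loops and multiple edges. Both spaces are $\delta$-hyperbolic for an integer $\delta\geq1$ independent of $M$. In each, the part of a horoball at depth at least $2\delta$ is convex. Vertices are joined by *regular* geodesics, whose excursions into horoballs consist of a vertical descent, at most three horizontal edges, and a vertical ascent.

Let $\gamma$ be a regular geodesic from $x$ to $y$. Call an excursion *deep* if it reaches depth $40\delta$. In the closed path $\bar\gamma$, replace the image of each deep excursion by a regular geodesic of the quotient horoball.

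Suppose all these replacements reach depth $20\delta$. Then the new path is a $10\delta$-local geodesic. Indeed, a subpath of length at most $10\delta$ either lies in a replacement at depth at least $10\delta$, or is the image of a subpath of $\gamma$ at depth at most $40\delta$. The former is geodesic by convexity. The latter is geodesic for large $M$, since $K$ avoids any given finite subset of $V-\{1\}$. However, a nontrivial $10\delta$-local geodesic cannot be closed [BH, III.H.1.13].

Thus some deep excursion, from $p\in Y_L$ to $p'\in Y_L$, has a replacement of length at most $40\delta+3$. Lifting it from $p$ gives $n\in N_L$ with $d(p,np')\le3\cdot2^{20\delta}$. Here $n\ne1$, because the excursion is a geodesic of length at least $80\delta$.

The points $p,p'$ are uniformly close to $\pi_Lx,\pi_Ly$. To see this, note that a geodesic of $\mathcal C$ from $x$ to $\pi_Lx$ passes uniformly close to the entry point $p$. Its points of bounded depth lie uniformly close to a $d$-geodesic $[x,\pi_Lx]$; see [Hr, §§7–8]. A point of $Y_L$ close to this $d$-geodesic is close to $\pi_Lx$. The same applies to $p'$, and this gives $C_0$.

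Finally, $d(x,ny)\le d(x,Y_L)+C_0+d(Y_L,y)$, whereas $d_L(x,y)$ is large by (D1). Lemma 2.2(2) gives the second inequality. ∎

### 3.2. The lifting lemma

**Definition 3.2.** A quasiconvex subgroup $A$ is *full* if each $L\in\mathcal L$ either lies in $A$ or has finite intersection with $A$. A subset $A\subset V$ is *$c$-absorbing* if $La\subset A$ whenever $a\in A$ and $d_L(1,a)>c$.

Singletons and full subgroups are $c$-absorbing for suitable $c$, by Lemmas 2.2(1) and 2.3. By Lemma 2.2(2), the ball $\hat B_r=\{g:\hat d(1,g)\le r\}$ is $\theta$-absorbing for *every* $r$: one translates the part of a $\hat d$-geodesic that follows its edge in $Y_L$.

**Lemma 3.3.** *Fix $c$, $m$ and a quasiconvex subgroup $Q$. The following holds for large $M$. Let $A_1,\dots,A_m$ be $c$-absorbing, with the possible exception of one $A_j$ that equals $Q$. If $a_i\in A_i$ and $a_1\cdots a_m\in K$, then there are $a_i'\in A_i\cap Ka_i$ with $a_1'\cdots a_m'=1$.*

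*Proof.* Choose the $a_i$ within the sets $A_i\cap Ka_i$ so that $k=a_1\cdots a_m$ is shortest. Suppose $k\ne1$, and apply Lemma 3.1 to $1,k$ to obtain $L$ and $n$.

Put $x_i=a_1\cdots a_i$ and $n_i=x_{i-1}^{-1}nx_{i-1}$. Replacing $a_i$ by $n_ia_i$ replaces $k$ by the shorter element $nk$. It therefore suffices to find $i$ with $n_ia_i\in A_i$. Any absorbing $A_i$ with $d_L(x_{i-1},x_i)>c$ will do, so assume there is none.

Since $d_L(1,k)$ is large by (D1), there is an exceptional index $j$, and $d_L(x_{j-1},x_j)$ is large. On the other hand,
$$d_L(x_{j-1},nx_j)\le d_L(x_{j-1},1)+d_L(1,nk)+d_L(k,x_j)\le C_0+mc.$$
Translate by $x_{j-1}^{-1}$ and apply Lemma 2.3 to $Q$, with constant $c_Q$. We find that $n_j$ takes a point within $c_Q$ of $Q$ to a point within $c_Q+C_0+mc$ of $Q$. Hence $Qn_jQ$ contains an element $u$ of length at most $2c_Q+C_0+mc$.

Now $u\in QK$, the subgroup $Q$ is separable, and $u$ belongs to a finite set independent of $M$. So $u\in Q$ by (D2), and $n_j\in Q$. ∎

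### 3.3. Images of quasiconvex subgroups

**Lemma 3.4.** *Let $A,B$ be full and let $Q$ be quasiconvex. For large $M$:*

1. *$K\cap A=\langle N_L:L\le A\rangle$;*
2. *$\bar Q$ is quasiconvex in $\bar V$;*
3. *for every $g\in V$, if $\bar A\cap\bar g\bar B\bar g^{-1}$ is infinite, then it is the image of $A\cap g'Bg'^{-1}$ for some $g'\in Kg$.*

*Proof.* (1) Apply Lemma 3.1 to $1$ and a nontrivial $k\in K\cap A$. Then $d_L(1,k)$ is large, so $L\le A$. Replace $k$ by $nk$ and induct on length.

(2) Suppose $q\in Q$ and $\bar q$ has length $r$ in $\bar V$. Lemma 3.3, applied to $Q$ and $\hat B_r$, lets us assume that $q\in\hat B_r$. By Lemma 2.2(3), the vertices of a $\hat d$-geodesic from $1$ to $q$ are uniformly close to elements $1=q_0,\dots,q_s=q$ of $Q$, with $s\le r$. Each $\bar P_i$ is finite, so the elements $\bar q_{i-1}^{-1}\bar q_i$ lie in a finite set independent of $q$. Thus $\bar Q$ is undistorted.

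(3) Let $r=\hat d(1,g)$. Every $\hat d$-ball has finite image in $\bar V$. So we can choose a relation $\bar a\bar g=\bar g\bar b$, with $a\in A$ and $b\in B$, in which all preimages of $\bar a$ have $\hat d$-length as large as we wish. Lemma 3.3, applied to $A,\hat B_r,B,\hat B_r$, lifts it to a relation
$$ag''=g'b,\qquad g',g''\in Kg\cap\hat B_r.$$

Consider a $d$-geodesic quadrilateral with vertices $1,a,g'b,g'$. The sides $[1,g']$ and $[a,ag'']$ have $\hat d$-diameter bounded in terms of $r$, by thinness of $(r+1)$-gons and quasiconvexity of the $Y_L$. Hence some vertex of $[1,a]$ is far from both, and is therefore uniformly close to $[g',g'b]$. It follows that $g'\in AuB$, where $u$ belongs to a finite set depending only on $V$, $A$ and $B$.

For each such $u$, Lemma 3.3 applied to $A,\{u\},B,\{u^{-1}\}$ shows that $\bar A\cap\bar u\bar B\bar u^{-1}$ is the image of $A\cap uBu^{-1}$. Conjugating by an element of $A$ gives the assertion for $g'$. ∎

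## 4. A separability result for actions on cube complexes

### 4.1. The complexity reducing quotient

Call a cocompact action on a CAT(0) cube complex *admissible* if it satisfies conditions (1)–(3) of Theorem 1.4. The complex need not be hyperbolic. The *complexity* of the action is the finite number of $G$-conjugacy classes of infinite transections. An *elliptic product* is a finite product of subsets of $G$, each a singleton or a quasiconvex subgroup of a vertex stabilizer.

**Proposition 4.1.** *Let $G$ act admissibly on $X$ with positive complexity. Fix a tame subgroup $H$ with core $W$, finitely many quasiconvex subgroups $Q_i\le G_{v_i}$, an integer $r$, and finitely many elliptic products not containing $1$. There is a normal subgroup $K$ such that, with $\bar G=G/K$ and $\bar X=K\backslash X$:*

1. *$\bar X$ is a CAT(0) cube complex, and $\bar G$ acts admissibly on it with smaller complexity;*
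2. *each $\bar Q_i$ is quasiconvex in the stabilizer of $\bar v_i$;*
3. *$(H\cap K)\backslash W$ embeds in $\bar X$, and $\bar H$ is tame with this core;*
4. *every closed edge path of length at most $r$ in $\bar X$ has a closed lift to $X$;*
5. *$K$ is disjoint from the given elliptic products.*

We first show how this implies the main result.

*Proof of Theorem 1.4.* Induct on complexity. If it is zero, then the action is proper, $G$ is hyperbolic, $H$ is quasiconvex and the $Q_i$ are finite. Theorem 2.1(1) and (2) give all the conclusions.

Suppose the complexity is positive. Write $S=Q_1\cdots Q_p$ and $T=Q_{p+1}\cdots Q_m$, with $Q_i\le G_{v_i}$, and let $g\notin SHT$. Fix a vertex $o\in W$ and put
$$r_0=d(o,go)+2\sum_i d(o,v_i).$$
Coding paths in $W$ by (P) covers $\{h\in H:d(o,ho)\le r_0\}$ by finitely many elliptic products $E_j\subset H$. Let geodesic triangles in $X$ be $\delta$-slim, and choose an even integer $n>4\delta$. Apply Proposition 4.1 with $r=4n$ and the elliptic products $SE_jTg^{-1}$.

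The complex $\bar X$ is hyperbolic. Otherwise, by (C5), it contains an isometric $n\times n$ grid, whose boundary has a closed lift. The projection $X\to\bar X$ does not increase distances. So the lift is a geodesic quadrilateral in which the midpoint of one side is at distance at least $n/2>2\delta$ from the other three. This is impossible.

Next, $\bar g\notin\bar S\bar H\bar T$. For suppose $\bar g=\bar s\bar h\bar t$. Then $d(\bar o,\bar h\bar o)\le r_0$. By (3), a geodesic between these vertices lies in $(H\cap K)\backslash W$. Lifting it to $W$ shows that $\bar h$ has a preimage in some $E_j$, contrary to (5).

By induction, a finite quotient of $\bar G$ separates $\bar g$ from $\bar S\bar H\bar T$. Also by induction, $\bar G_0\backslash\bar X$ is special for some finite index $\bar G_0$. This complex is $G_0\backslash X$, where $G_0$ is the preimage of $\bar G_0$. ∎

**Remark 4.2.** Even when $X$ is not hyperbolic, Proposition 4.1 can be iterated. Thus, for any admissible action, each nontrivial element of $G$ survives in a quotient acting properly and cocompactly on a CAT(0) cube complex.

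### 4.2. Proof of Proposition 4.1: the local conclusions

By (C1), a transection contained in $G_v$ is the pointwise stabilizer of a finite edge path ending at $v$. A transection is *lowest* if it is minimal among infinite transections.

**Lemma 4.3.** *A transection contained in $G_v$ is quasiconvex in $G_v$. Every infinite transection contains a lowest one.*

*Proof.* Induct on the length of the path. Let $e=uv$ be its last edge, and let $B\le G_u$ be the stabilizer of the preceding path. Then $B\cap G_e$ is quasiconvex in $G_u$, hence undistorted in $G_e$, hence quasiconvex in $G_v$.

By finite stature, an infinite strictly descending chain of infinite transections in $G_v$ would have two $G_v$-conjugate terms. This contradicts §2.2. ∎

A lowest transection either lies in a given transection or has finite intersection with it. Hence the lowest transections in $G_v$ form a family as in §2.3, and every transection in $G_v$ is full.

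From now on $L$ denotes a lowest transection. The group $N_L$ depends only on $L$ and $M$. Put
$$K_\sigma=\langle N_L:L\le G_\sigma\rangle,\qquad K=\langle N_L:L\text{ lowest}\rangle.$$
We show that $K$ works for all large $M$. Up to the action of $G$, we impose only finitely many conditions on $M$. First, Lemma 3.4(1) gives
$$K_\sigma=K_\tau\cap G_\sigma\quad\text{whenever $\tau$ is a face of $\sigma$.}\tag{4a}$$

**The quotient links are flag.** Let $\Lambda_\sigma$ be the link of a cube $\sigma$, and put $\bar\Lambda_\sigma=K_\sigma\backslash\Lambda_\sigma$. We claim that every closed edge path of length $s\le3$ in $\bar\Lambda_\sigma$ has a closed lift.

Code any lift by (P), using $J=G_\sigma$. Its ends are $K_\sigma$-equivalent. So $a_s=a_0$, and $h_0t_1\cdots t_sh_s\in K_\sigma$ for some $h_s\in J_{a_s}$. The groups $J_{a_i}$ are transections. Apply Lemma 3.3 in $G_v$, for a vertex $v$ of $\sigma$. By (4a), it changes each $h_i$ within its $K_\sigma$-coset so that the product becomes $1$. The new code describes a closed lift.

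In particular, $\bar\Lambda_\sigma$ has no loops or multiple edges. We now show, for all $\sigma$ simultaneously, that any $p$ pairwise adjacent vertices $\bar a_1,\dots,\bar a_p$ span exactly one cell. Induct on $p$, the cases $p\le2$ being done.

Lift $\bar a_1$ to $a_1$, corresponding to a cube $\sigma'\supset\sigma$. By (4a), the cells properly containing $\bar a_1$ correspond bijectively to the cells of $\bar\Lambda_{\sigma'}$. In particular, the edges $\bar a_1\bar a_i$ determine vertices $b_2,\dots,b_p$ there. Each triangle $\bar a_1\bar a_i\bar a_j$ has a closed lift through $a_1$, which spans a 2-simplex because $\Lambda_\sigma$ is flag. So the $b_i$ are pairwise adjacent, and span exactly one cell by induction. Thus $\bar\Lambda_\sigma$ is a flag simplicial complex.

**The quotient is CAT(0).** Consider the complex of groups associated with the action of $G$ on $X$ [BH, III.C.2.9]. Its fundamental group is $G$. Replace each local group by $G_\sigma/K_\sigma$, keeping the induced homomorphisms and twisting elements. The homomorphisms remain injective by (4a). The standard presentation shows that the new fundamental group is $G/K$.

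The new local development at $\sigma$ is the old one modulo $K_\sigma$. It is locally isometric to the product of $\sigma$ with the cone on $\bar\Lambda_\sigma$, so it is nonpositively curved by Gromov's flag criterion. A nonpositively curved complex of groups is developable [BH, III.C.4.17], so its local groups inject into its fundamental group. Therefore
$$K\cap G_\sigma=K_\sigma.$$
The vertex links of $\bar X$ are consequently the flag complexes $\bar\Lambda_v$. Since $K$ is generated by elements with fixed points, $\bar X$ is simply connected [Ar]. So $\bar X$ is CAT(0).

**The action is admissible and its complexity decreases.** The action of $\bar G$ is cocompact and without inversions, with cube stabilizers $G_\sigma/K_\sigma$. Theorem 2.1(3) and Lemma 3.4(2) give the first two conditions of admissibility, as well as conclusion (2).

We claim that every infinite transection fixing $\bar v$ is the image of a transection fixing a prescribed lift $v$. Induct on the length of a path defining it. Lift the last edge to $e=uv$. By induction, the stabilizer of the preceding path is $\bar B$ for a transection $B\le G_u$. By Lemma 3.4(3), the infinite group $\overline{G_e}\cap\bar B$ is the image of $G_e\cap kBk^{-1}$ for some $k\in K_u$. This proves the claim. Finite stature ensures that Lemma 3.4(3) is needed for only finitely many pairs of subgroups.

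Thus the new action has finite stature. Lowest transections have finite image, so the complexity decreases. This proves (1).

**The core remains convex.** Fix a vertex $v\in W$. Let $\Lambda'\subset\Lambda_v$ be its link in $W$, and put $J=H\cap G_v$. We show that $(J\cap K_v)\backslash\Lambda'$ embeds as a full subcomplex of $\bar\Lambda_v$.

Let $s$ range over representatives of the $G_v$-orbits of simplices of $\Lambda_v$, together with their faces. The translates of $s$ in $\Lambda'$ are the simplices $hts$, where $h\in J$ and $t$ lies in a finite set depending on $s$.

For injectivity, suppose $h_1t_1s$ and $h_2t_2s$ are $K_v$-equivalent. Then $t_1^{-1}ht_2a\in K_v$, where $h=h_1^{-1}h_2$ and $a\in G_v$ fixes $s$. Lemma 3.3, with exceptional factor $J$, gives $h'\in J\cap K_vh$ with $t_1s=h't_2s$. The element $h_1h'h_2^{-1}\in J\cap K_v$ then takes $h_2t_2s$ to $h_1t_1s$.

For fullness, induct on dimension. It suffices to consider a simplex $gs$, where $s$ is the join of $s_1$ and $s_2$ and both $gs_i$ lie in $K_v\Lambda'$. Write $g\in K_vh_it_ia_i$, where $a_i$ fixes $s_i$ and $t_is_i\subset\Lambda'$. Then
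$$a_1^{-1}t_1^{-1}(h_1^{-1}h_2)t_2a_2\in K_v.$$
Lemma 3.3 lifts this to a relation $t_1a_1'=h't_2a_2'$ with $h'\in J$. The element $g'=h_1t_1a_1'\in K_vg$ takes both $s_1$ and $s_2$ into $\Lambda'$. Since $W$ is convex, $g's\subset\Lambda'$.

By (C2), $(H\cap K)\backslash W$ embeds convexly in $\bar X$. The stabilizer of $\bar v$ in $\bar H$ is therefore $\bar J$, which is quasiconvex by Lemma 3.4(2). This proves (3).

### 4.3. Projecting to a lowest transection

Choose orbit representatives of the cubes, and finite generating sets for their stabilizers, as in §2.3 for vertices. Extend their union to a finite generating set of $G$, with word metric $d_G$.

If $\sigma_0$ represents the orbit of $\sigma$, put $Z_\sigma=\{g:g\sigma_0=\sigma\}$. This left coset of $G_{\sigma_0}$ carries a word metric $d_\sigma\ge d_G$, and $G_\sigma$ acts on it freely and transitively. For a vertex $v$ and $L\le G_v$, left translation transports the constructions of §2.3 to $Z_v$. Denote the resulting projection by $\pi_{L,v}:Z_v\to Z_v$.

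For each face $\tau\subset\sigma$, choose equivariantly a map $j_\tau:Z_\sigma\to Z_\tau$ given by right multiplication by an element of a fixed finite set. These maps are uniform quasi-isometric embeddings.

Let $F_L$ be the fixed complex of $L$. An edge $e$ *leaves* $F_L$ if exactly one endpoint $v$ lies in $F_L$. In that case put $R(e)=\pi_{L,v}(j_vZ_e)$. An *exit edge* for a vertex $x\notin F_L$ is an edge at the gate of $x$ whose hyperplane separates $x$ from $F_L$.

Define a map $\rho_L:\bigsqcup_x Z_x\to G$, where $x$ ranges over the vertices, as follows. Let $z\in Z_x$.

- If $x\in F_L$, then $\rho_L(z)=\pi_{L,x}(z)$.
- If $x\notin F_L$, then $\rho_L(z)$ is a point of $R(e)$ for some exit edge $e$ for $x$.

Since $G$ acts freely on the domain, we can arrange that $\rho_{gLg^{-1}}(gz)=g\rho_L(z)$. Put $D_L(z,z')=d_G(\rho_Lz,\rho_Lz')$. None of this depends on $M$.

**Lemma 4.4.** *There is $c$ such that, for every $L$:*

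1. *$D_L(z,z')\le d_x(z,z')+c$ for $z,z'\in Z_x$, and $D_L(z,z')\le c$ if $x\notin F_L$;*
2. *$D_L(j_x\zeta,j_y\zeta)\le c$ for every edge $e=xy$ and $\zeta\in Z_e$.*

*Proof.* First let $f=vw$ be an edge of $F_L$. By finite stature and §2.2, there are finitely many $G$-orbits of such pairs $(L,f)$. Quasi-isometric embeddings of hyperbolic spaces coarsely commute with projections onto quasiconvex sets. Hence, for $\zeta\in Z_f$, both $\pi_{L,v}(j_v\zeta)$ and $\pi_{L,w}(j_w\zeta)$ are uniformly $d_G$-close to the projection of $\zeta$ onto a chosen $L$-orbit in $Z_f$. This proves (2) for edges of $F_L$.

If $e$ leaves $F_L$, then $G_e\cap L$ is finite. So $R(e)$ has uniformly bounded diameter, by Lemma 2.3. If two such edges $e,e'$ lie in a square $s$, then $R(e)$ and $R(e')$ are uniformly close. Indeed, by convexity their endpoints in $F_L$ coincide or are joined by a side $f\subset F_L$. Map one point of $Z_s$ to the faces of $s$, and apply Lemma 2.2(1) and the preceding paragraph.

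Two distinct exit edges for $x$ have crossing hyperplanes, so they span a square. Together with Lemma 2.2(1), this proves (1).

It remains to prove (2) when $e=xy\not\subset F_L$. If $e$ leaves $F_L$, both values of $\rho_L$ lie in $R(e)$. Otherwise $x,y\notin F_L$, and we apply (C3) to the hyperplane $\mathfrak h$ dual to $e$.

If $\mathfrak h$ does not cross $F_L$, then $x$ and $y$ have the same gate and a common exit edge. If $\mathfrak h$ crosses $F_L$, then their gates are joined by an edge $f$ dual to $\mathfrak h$. The hyperplane of an exit edge for $x$ separates $e$ from $f$, so it crosses $\mathfrak h$. This exit edge therefore spans a square with $f$, and the opposite side is an exit edge for $y$. In both cases (2) follows. ∎

We record three consequences.

- **(E1)** If $x,y$ are joined by a path of length at most $r$ missing $F_L$, then $D_L(z,z')\le(2r+1)c$ for all $z\in Z_x$ and $z'\in Z_y$.
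- **(E2)** For fixed $z,z'$, the numbers $D_L(gz,gz')$ are bounded independently of $g$ and $L$.
- **(E3)** Given $R$, for large $M$ we have $D_L(z,nz)>R$ for all $z$, $L$ and $1\neq n\in N_L$.

For (E1) and (E2), apply Lemma 4.4 along a path. For (E3), note that if $y$ is a value of $\rho_L$, then $L_0=y^{-1}Ly$ is one of the finitely many representatives chosen in §2.3. The element $y^{-1}ny$ is nontrivial and lies in $N_{L_0}$, so it is long.

The next lemma is the analogue of Lemma 3.1 for $G$.

**Lemma 4.5.** *Fix a vertex $o$, a point $z_0\in Z_o$ and an integer $r$. There is $C$ such that the following holds for large $M$. Every $k\in K$ with $d(o,ko)\le r$ can be carried to $1$ by finitely many* moves *$k\mapsto nk$, where in each move, for some $L$,*
$$1\ne n\in N_L\qquad\text{and}\qquad D_L(z_0,nkz_0)\le C.$$

*Proof.* Induct on $d(o,ko)$. If $ko=o$, then $k\in K_o$, and we apply Lemma 3.1 repeatedly in $Z_o$.

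Otherwise let $\alpha$ be a geodesic from $o$ to $ko$. Its image $\bar\alpha$ is closed, so by (C4) a sequence of flips produces a backtrack. We lift this sequence using the following claim.

*Claim.* Let $e,e'$ be consecutive edges of $\alpha$ at $v$, whose images coincide or span a square. We can make $e,e'$ coincide or span a square, respectively, by repeatedly translating the part of $\alpha$ after $v$ by elements $n\in K_v$, each of which is a move.

These translations do not change $\bar\alpha$. If they decrease the distance between the endpoints, the induction applies. If not, $\alpha$ is still a geodesic, and we perform the flip and continue. The distance decreases at the latest when the backtrack is lifted. So the claim implies the lemma.

To prove the claim, choose $u\in K_v$ such that $ue'$ is in the required position relative to $e$. Take a point of $Z_s$, where $s$ is the edge or square spanned by $e$ and $ue'$. Its images in the faces of $s$ provide points $z,z'\in Z_v$ with
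$$z\in j_vZ_e,\qquad d_v(z',j_vZ_{e'})\le c_1,\qquad uz'=z,$$
where $c_1$ depends only on the choices above. We decrease $d_v(z,z')$ while preserving these conditions and the requirement on $ue'$. When $z=z'$ we have $u=1$, and the claim follows.

If $z\ne z'$, Lemma 3.1 gives $L\le G_v$ and $1\ne n\in N_L$ with $D_L(z,nz')\le C_0$ and $d_v(z,nz')<d_v(z,z')$. There are three cases.

- If $L$ fixes $e$, replace $(z,u)$ by $(n^{-1}z,n^{-1}u)$.
- If $L$ fixes $e'$ but not $e$, replace $(z',u)$ by $(nz',un^{-1})$.
- If $L$ fixes neither, translate the part of $\alpha$ after $v$ by $n$, and replace $(k,e',z',u)$ by $(nk,ne',nz',un^{-1})$.

We must check that the third case is a move. The two parts of $\alpha$ remain geodesics throughout, and both leave the convex complex $F_L$ at $v$. So they meet $F_L$ only at $v$. By (E1) and Lemma 4.4,
$$D_L(z_0,nkz_0)\le D_L(z_0,z)+D_L(z,nz')+D_L(z',kz_0)\le C_0+c_1+(4r+5)c.$$
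Take $C$ to be the right-hand side. ∎

### 4.4. Proof of Proposition 4.1: the global conclusions

**Short closed paths lift.** We may assume the closed path starts at the image of one of finitely many vertices $o$. Lift it to a path $\gamma$ from $o$ to $ko$, with $k\in K$, and take the moves given by Lemma 4.5.

Consider the first move $k\mapsto nk$, with $n\in N_L$. If $\gamma$ missed $F_L$, then (E1) would give
$$D_L(kz_0,nkz_0)\le(2r+1)c+C,$$
contradicting (E3). So $n$ fixes a vertex of $\gamma$. Translating the subsequent part of $\gamma$ by $n$ gives another lift, running from $o$ to $nko$. Repeating this for each move produces a closed lift. This proves (4).

**Elliptic products are avoided.** By conjugating its subgroup factors, we can write an elliptic product as $E=A_1\cdots A_mg$, where $m\ge1$ and $A_i$ is quasiconvex in the stabilizer of a vertex $u_i$. Fix a vertex $o$ and points $z_0\in Z_o$ and $z_i\in Z_{u_i}$. Elements of $E$ move $o$ a bounded distance, so Lemma 4.5 applies to $E\cap K$. It suffices to show that moves preserve $E\cap K$, since then $E\cap K\ne\emptyset$ implies $1\in E$.

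Let $k=a_1\cdots a_mg\in K$ with $a_i\in A_i$, and let $k\mapsto nk$ be a move, with $n\in N_L$. Put $x_i=a_1\cdots a_i$ and
$$y_i=\rho_L(x_{i-1}z_i),\qquad y_i'=\rho_L(x_iz_i),\qquad y_{m+1}=n^{-1}y_1.$$
Write $\approx$ for $d_G$-distance bounded independently of $M$, $L$, $n$ and the $a_i$. By (E2), $y_i'\approx y_{i+1}$ for $i<m$. This also holds for $i=m$, since
$$y_m'\approx\rho_L(kz_0)\approx n^{-1}\rho_L(z_0)\approx n^{-1}y_1.$$

Let $c'$ exceed the constant of Lemma 4.4 and the constants of Lemma 2.3 for the orbits $A_iz_i$. If $d_G(y_i,y_i')\le c'$, put $B_i=1$. Otherwise put
$$B_i=L\cap x_{i-1}A_ix_{i-1}^{-1}.$$

In the latter case $x_{i-1}u_i\in F_L$, and Lemma 2.3 applies to the orbit $x_{i-1}A_iz_i$. It shows that $y_i$ is within $c'$ of this orbit. Hence $y_i^{-1}x_{i-1}A_ix_{i-1}^{-1}y_i$ has finitely many possibilities. The same is true of $y_i^{-1}Ly_i$, and so of $y_i^{-1}B_iy_i$. The lemma also gives $b\in B_i$ with $y_i\approx by_i'\approx by_{i+1}$.

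In both cases, therefore, the coset $y_i^{-1}B_iy_{i+1}$ belongs to a finite list independent of $M$. So does the product of these cosets,
$$\Pi=y_1^{-1}B_1\cdots B_m\,n^{-1}y_1.$$
The set $\Pi$ lies in $L_0=y_1^{-1}Ly_1$, and is a translate of a product of quasiconvex subgroups of $L_0$. It is separable in $L_0$, by Theorem 2.1(2) applied in a vertex stabilizer containing $L_0$. It also contains $y_1^{-1}n^{-1}y_1\in N_{L_0}$. There are finitely many possible pairs $(\Pi,L_0)$, so for large $M$ this forces $1\in\Pi$.

Thus $n=b_1\cdots b_m$ with $b_i\in B_i$, and
$$nk=(x_0^{-1}b_1x_1)(x_1^{-1}b_2x_2)\cdots(x_{m-1}^{-1}b_mx_m)\,g\in A_1\cdots A_mg.$$
This proves (5), and with it Proposition 4.1. ∎

## 5. An application and two counterexamples

### 5.1. Virtually cyclic edge stabilizers

The following extends Wise's theorem on graphs of free groups with cyclic edge groups [Wi00]. In that setting every finitely generated subgroup is tame.

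**Corollary 5.1.** *Let $G$ act cocompactly on a hyperbolic CAT(0) cube complex, with hyperbolic virtually compact special vertex stabilizers and virtually cyclic edge stabilizers. The following are equivalent:*

1. *the action has finite stature;*
2. *every tame subgroup is separable;*
3. *if $x$ has infinite order and fixes an edge, and $x^p$ is conjugate to $x^q$, then $|p|=|q|$.*

*Proof.* Virtually cyclic subgroups of hyperbolic groups are quasiconvex, so Theorem 1.4 gives (1)⇒(2).

If $x^p$ and $x^q$ are conjugate, then $\langle x^p\rangle$ and $\langle x^q\rangle$ have the same image in each finite quotient, because these images are subgroups of equal order in a cyclic group. This gives (2)⇒(3).

Assume (3), and let $x\in G_e$ have infinite order. The edges fixed by some positive power of $x$ form a connected graph $T$, preserved by the commensurator $J$ of $\langle x\rangle$. Edges of $T$ in the same $G$-orbit are in the same $J$-orbit, and the vertex stabilizers in $J$ are virtually cyclic. So $J$ acts cocompactly on $T$ and is finitely generated.

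By (3), some $\langle x^p\rangle$ with $p>0$ is normalized by all generators of $J$. After passing to a multiple of $p$, it fixes representatives of the edge orbits, and hence all of $T$. Every infinite transection in $G_e$ therefore contains $x^p$, so there are finitely many of them. A transection properly contained in $G_v$ fixes an edge at $v$, and there are finitely many $G_v$-orbits of such edges. This proves (1). ∎

### 5.2. Proof of Theorem 1.6

Let $\Gamma=E/N$ be finitely presented and not residually finite, with $E$ free of finite rank. For instance, take $\Gamma=BS(2,3)$. Choose $w\in E-N$ that dies in every finite quotient of $\Gamma$. The fiber product
$$\Delta=\{(u,v)\in E\times E:uN=vN\}$$
is generated by the pairs $(s,s)$ and $(1,\rho)$, where $s$ is a generator and $\rho$ a relator. It acts on $F=E*\langle a\rangle$ by fixing $E$ and sending $a$ to $u^{-1}av$. Let $\Phi$ be a finitely generated free group mapping onto $\Delta$, and put
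$$G_1=F\rtimes\Phi,\qquad G_2=\langle G_1,t\mid ta^2t^{-1}=(aw)^3\rangle.$$
We use two observations.

**(i)** *In $G_1$, the element $a$ is not conjugate to $(aw)^{\pm1}$.* Under the natural map $F\to\Gamma\times\langle a\rangle$, all $G_1$-conjugates of $a$ have the same image as $a$, whereas $(aw)^{\pm1}$ do not.

**(ii)** *In each finite quotient of $G_1$, the element $aw$ agrees with $\phi a\phi^{-1}$ for some $\phi\in\Phi$.* By the choice of $w$, it agrees there with some $\nu\in N$. Take $\phi$ mapping to $(1,\nu)$.

The group $G_1$ is a multiple HNN extension of $F$ whose only transection is $F$. The subgroups $\Phi$ and $a\Phi a^{-1}$ act freely and cocompactly on its Bass–Serre tree, so they are tame. The set $\Phi a\Phi\cap F$ consists of the $\Phi$-conjugates of $a$. By (i) and (ii), $aw$ lies outside $\Phi a\Phi$ but in its closure. Hence $\Phi\cdot a\Phi a^{-1}$ is not separable, proving (1).

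The group $G_2$ is a multiple HNN extension of $F$ with one further, cyclic, edge group. In a finite quotient, $a$ and $aw$ have the same order $\ell$ by (ii). The new relation gives $\gcd(\ell,2)=\gcd(\ell,3)$, so $\ell$ is odd. Thus $tat^{-1}$ maps to a power of $aw$. The commutator $[tat^{-1},aw]$ therefore dies in every finite quotient, although it is nontrivial by Britton's lemma.

It remains to find the transections of $G_2$. A finite subtree without $t$-edges has stabilizer conjugate to $F$. Consider two $t$-edges joined by a path without $t$-edges. After a common conjugation, each has stabilizer $\langle x^2\rangle$ or $\langle y^3\rangle$, where $x$ and $y$ are $G_1$-conjugates of $a$ and $aw$ respectively. Such elements are primitive in $F$. By (i), the two stabilizers are equal or intersect trivially.

Hence a finite subtree containing $t$-edges has either trivial stabilizer or the same stabilizer as each of its $t$-edges. So every transection is conjugate to $1$, $\langle a^2\rangle$ or $F$, and every chain of transections has at most three terms. This proves (2). ∎
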